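\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ds}{/\!\!/}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fR}{\mathfrak R}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\UrCl}{UrCl}
\DeclareMathOperator{\Obs}{Obs}

\begin{document}

\title{Cofree quotients of equidimensional torus actions\\ by going-down}
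\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a torus acting stably on a normal affine cone in characteristic zero,
compatibly with the grading. H.~Nakajima showed that the action is
equidimensional exactly when its reduced class group has finite exponent $t$ and
the quotient by an explicit obstruction subgroup is cofree. We give a short proof
from textbook commutative algebra. Its main step applies going-down to one
relative invariant that does not vanish on the null fiber. For a faithful action
of rank $r$ whose pseudo-reflection group has order $\rho$, the order of the
obstruction subgroup divides $t^r\rho$, and this bound is attained. Nakajima's
further assertion that the order divides a power of $t$ is false, as we show by a
three-dimensional example.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

We work over an algebraically closed field $K$ of characteristic zero. Let
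$(X,G)$ be an action of an algebraic group on an affine variety with
$\cO(X)^G$ finitely generated, and let $X\ds G$ be its quotient. One calls the
action \emph{cofree} when $\cO(X)$ is a free $\cO(X)^G$-module, and
\emph{equidimensional} when all components of the fibers of $X\to X\ds G$ have
dimension $\dim X-\dim X\ds G$. The first property implies the second. For linear
actions, Popov and Kac proposed the converse.

\medskip
\noindent\textbf{The Russian conjecture.}
\emph{Equidimensional representations of connected groups are cofree.}
\medskip

\noindent Wehlau \cite{W} proved this for tori. A recent preprint of Liu
\cite{Liu} treats all connected groups, by a method based on the smoothness of
the representation space. For tori one can also ask about singular cones. We call
$X$ and $(X,G)$ \emph{conical} when $\cO(X)$ has a $G$-stable grading by the
non-negative integers with $K$ in degree zero. We call $(X,G)$ \emph{stable} when
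the orbit of a general point is closed. Nakajima \cite{N95} showed that stable
conical equidimensional torus actions on factorial varieties are cofree. On normal
varieties they need not be, which leads to the following question.

\begin{prob}[cf.\ {\cite[Problem 1.1]{N}}]\label{prob}
Let $(X,G)$ be a stable conical action of a torus on a normal variety. Does
equidimensionality imply that $(X\ds N,G)$ is cofree for a subgroup $N$ acting
through a finite group? How large must that finite group be?
\end{prob}

Nakajima's answer in \cite{N} involves three objects: the reduced class group
$\UrCl(\cO(X),G)\subseteq\Cl(X)$, the pseudo-reflection group $\fR(X,G)$, and the
obstruction subgroup $\Obs(X,G)$. We recall them in Definitions \ref{dfD},
\ref{dfR} and \ref{dfObs}. His proof, the only earlier one we know, compares two
class groups attached to cocycles on a Krull domain. It also draws on a
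generalization \cite{N05} of Stanley's freeness criterion \cite{St}, the
ramification theorem of \cite{N01}, the freeness results of
\cite[Sect.~4]{N95}, \'etale morphisms, and the generalized reflections of
Hochster and Eagon.

The proof given here uses none of these. Sect.~2 records that an equidimensional
quotient satisfies going-down, and Sect.~3 recalls the divisor $D(\chi)$ of a
character. In Sect.~4 inertia groups are read off from weights. The main step is in
Sect.~5: some homogeneous relative invariant $f$ of weight $n\chi$ does not vanish
identically on the null fiber, and going-down then forces $D(n\chi)=\di f$. This
one identity gives both the finiteness of the reduced class group and the required
freeness.

\begin{thm}\label{main}
Let $(X,G)$ be a stable conical action of a torus on a normal variety, and let $t$
be the exponent of $\UrCl(\cO(X),G)$. The following are equivalent:
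\begin{itemize}
\item[(i)] $(X,G)$ is equidimensional.
\item[(ii)] $t$ is finite and $(X\ds\Obs(X,G),G)$ is cofree.
\item[(iii)] $(X\ds N,G)$ is cofree for some closed subgroup $N\subseteq G$ with
$N|_X$ finite.
\end{itemize}
When they hold, the order of $\Obs(X,G)|_X$ is a multiple of $t^r$ and a divisor
of $t^r\rho$, where $r=\dim G|_X$ and $\rho$ is the order of the finite group
$\fR(X,G)|_X$.
\end{thm}

The equivalence of (i) and (ii) is \cite[Theorem 5.8]{N}, with the same hypotheses
and the same subgroup. The version stated as \cite[Theorem 1.2]{N} adds that the
order of $\Obs(X,G)|_X$ divides a power of $t$. \emph{That clause is false, and we
replace it by the bound $t^r\rho$.} In Example \ref{ex1} we have
$\Cl(X)\cong\mathbb Z/2$, yet every finite subgroup with cofree quotient has order
divisible by $6$. The faulty step is the assertion, in the last proof of \cite{N},
that $t$ and the order of the obstruction subgroup have the same prime divisors.
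The clause does hold in the following cases, the second of which is the cofreeness
theorem of \cite{N95}.

\begin{cor}\label{cor}
In Theorem \ref{main}, let $(X,G)$ be equidimensional. If every prime dividing
$\rho$ divides $t$, then the order of $\Obs(X,G)|_X$ divides a power of $t$. If $X$
is factorial, then $(X,G)$ is cofree.
\end{cor}

All three objects above are Nakajima's. So are the statements, in other forms, of
Lemma \ref{inertia} (cf.\ \cite{N01}), Proposition \ref{cancel}
(cf.\ \cite[Proposition 4.4]{N}), Proposition \ref{key}
(cf.\ \cite[Sect.~4]{N95}) and Corollary \ref{free}
(cf.\ \cite[Corollary 5.3]{N}). We prove each of them directly. The factorization
in Lemma \ref{down} is the classical device behind Chevalley's openness criterion.
Cancelling prime relative invariants, as in Proposition \ref{cancel}, goes back to
\cite{St} and is also used in \cite{Ncut}.

We write $N|_X$ for the image of $N$ in $\operatorname{Aut}(X)$, $\cQ(B)$ for the
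fraction field of a domain $B$, and $\mu_m\subseteq K^*$ for the group of $m$-th
roots of unity. Statement numbers in \cite{N} refer to the arXiv version.

\section{Preliminaries}

From now on $(X,G)$ is as in Theorem \ref{main}. The groups $\fR(X,G)$ and
$\Obs(X,G)$ are the preimages of the corresponding subgroups of $G|_X$, so
\emph{we assume that $G$ acts faithfully}. Let $M\cong\mathbb Z^r$ be the character
group of $G$, and put
\[
R=\cO(X)=\bigoplus_{\chi\in M}R_\chi,\qquad A=R^G .
\]
A \emph{relative invariant of weight $\chi$} is a nonzero element of $R_\chi$. The
words \emph{homogeneous} and \emph{degree} always refer to the conical grading, and
$\fm$ is the homogeneous maximal ideal of $A$. The units of $R$ are the nonzero
constants. Every factor in $R$ of a relative invariant is a relative invariant:
order $M$ lexicographically and compare highest and lowest components.

In characteristic zero, taking annihilators $\perp$ gives mutually inverse
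bijections between closed subgroups of $G$ and subgroups of $M$. For a closed
subgroup $N$, the ring $R^N=\bigoplus_{\chi\in N^\perp}R_\chi$ is a finitely
generated normal domain. For finite $N$ and $m\ge1$, the group
$N^{1/m}:=\{\sigma\in G\mid\sigma^m\in N\}$ satisfies
\begin{equation}\label{root}
|N^{1/m}|=m^r|N|,\qquad (N^{1/m})^\perp=mN^\perp .
\end{equation}

\begin{lem}\label{stable}
Every $R_\chi$ is nonzero. The ratio of two relative invariants of the same weight
lies in $\cQ(A)$, and every relative invariant divides a nonzero element of $A$.
\end{lem}

\begin{proof}
The weights of $R$ form a monoid, which generates $M$ by faithfulness. Let
$0\ne f\in R_\chi$. By stability there is a closed orbit $Z$ on which $f$ has no
zero. The function $1/f|_Z$ has weight $-\chi$, so it lifts to a nonzero
$f'\in R_{-\chi}$. Thus the monoid is a group, and equals $M$. Moreover $ff'\in A$,
and $g/f=gf'/ff'\in\cQ(A)$ for $g\in R_\chi$.
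\end{proof}

We use the Cohen--Seidenberg theorems in the following form
(cf.\ \cite[Theorems 9.3, 9.4]{Mat}). Let $B\subseteq R$ be a finite extension with
$B$ normal. Then every prime of $B$ is a contraction, contraction preserves
heights, and for a prime $\fN$ of $R$, every prime of $B$ contained in $\fN$ is the
contraction of a prime of $R$ contained in $\fN$.

\begin{lem}\label{down}
Suppose that $(X,G)$ is equidimensional.
\begin{itemize}
\item[(i)] If $\fP$ is a height one prime of $R$, then $\hgt(\fP\cap A)\le1$.
\item[(ii)] If a prime $\fN$ of $R$ contains a height one prime $\fq$ of $A$, then
$\fN$ contains a height one prime of $R$ lying over $\fq$.
\end{itemize}
\end{lem}

\begin{proof}
The ring $R/\fm R$ has dimension $d=\dim R-\dim A$. Lift a homogeneous system of
parameters of it to homogeneous $y_1,\dots,y_d\in R$. By the graded Nakayama lemma,
$R$ is finite over $B=A[y_1,\dots,y_d]$. Comparing transcendence degrees shows that
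$B$ is a polynomial ring over $A$. Hence $B$ is normal, and each prime $\fq$ of $A$
extends to a prime $\fq B$ of the same height. Now (i) follows from
$\hgt(\fP\cap A)\le\hgt(\fP\cap B)=1$, and (ii) is going-down for
$\fq B\subseteq\fN$.
\end{proof}

\section{Normal domains with torus actions}

Let $\cP(R)$ be the set of height one primes $\fP$ of $R$ for which
$\fq=\fP\cap A$ has height one. For such a prime write $\fP\mid\fq$, and define
$e_\fP\ge1$ by $v_\fP|_{\cQ(A)}=e_\fP v_\fq$, where $v$ denotes the normalized
valuation.

\begin{df}\label{dfD}
For $\chi\in M$ and $0\ne f\in R_\chi$, put
\[
c_\fq(f)=\min_{\fP\mid\fq}\frac{v_\fP(f)}{e_\fP},\qquad
D(\chi)=\sum_{\fP\in\cP(R)}
\bigl(v_\fP(f)-e_\fP\lfloor c_{\fP\cap A}(f)\rfloor\bigr)\,\fP .
\]
Let $\Lambda$ be the set of $\chi\in M$ such that
\begin{itemize}
\item[(a)] $e_\fP$ divides $v_\fP(f)$ for every $\fP\in\cP(R)$, and
\item[(b)] neither $R_\chi$ nor $R_{-\chi}$ lies in a height one prime $\fP$ with
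$\hgt(\fP\cap A)\ge2$.
\end{itemize}
The \emph{reduced class group} $\UrCl(R,G)\subseteq\Cl(R)$ is generated by the
classes of the $D(\chi)$ with $\chi\in\Lambda$.
\end{df}

Neither $D(\chi)$ nor (a) depends on $f$. Indeed, any other choice is $\phi f$ with
$\phi\in\cQ(A)$, and this adds $e_\fP v_\fq(\phi)$ to $v_\fP(f)$ and $v_\fq(\phi)$
to $c_\fq(f)$.

These are the objects of \cite[Lemma 3.2 and Definition 3.13]{N}. The cocycles
considered there are characters in our setting, because the units are constant.
The primes with $\fP\cap A=0$, also allowed there, contribute nothing by Lemma
\ref{stable}.

\begin{lem}\label{D}
\begin{itemize}
\item[(i)] $0\le D(\chi)\le\di f$ for every nonzero $f\in R_\chi$.
\item[(ii)] $D(n\chi)=nD(\chi)$ for $\chi\in\Lambda$ and $n\ge1$.
\item[(iii)] There is a finite set $\Sigma$ of height one primes such that each
$R_\chi$ has a nonzero element with divisor supported in $\Sigma$. In particular
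$\UrCl(R,G)$ is finitely generated.
\end{itemize}
\end{lem}

\begin{proof}
(i) is clear from the formula. For (ii), compute $D(n\chi)$ from $f^n$, noting that
the $c_\fq(f)$ are integers. For (iii), generate the algebra $R$ by finitely many
relative invariants, and let $\Sigma$ be the support of the divisor of their
product. Each $R_\chi$ contains a monomial in these generators. By (i), all
$D(\chi)$ then lie in the free abelian group on $\Sigma$.
\end{proof}

\section{Pseudo-reflections and finite quotients}

Let $H\subseteq G$ be a finite subgroup, possibly trivial, and put $S=R^H$. Define
$\cP(S)$ in the same way as $\cP(R)$. By the Cohen--Seidenberg theorems it consists
of the primes $\fP\cap S$ with $\fP\in\cP(R)$. By Lemma \ref{stable}, the kernel of
the action of $G$ on $S$ is $H$.

\begin{df}[cf.\ {\cite[Definition 4.1]{N}}]\label{dfR}
The \emph{inertia group} of $\fp\in\cP(S)$ is
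$I_\fp=\{\sigma\in G\mid(\sigma-1)S\subseteq\fp\}$. The \emph{pseudo-reflection
group} $\fR=\fR(X,G)$ is generated by the $I_\fP$ with $\fP\in\cP(R)$. The group
$\widetilde\fR(X\ds H,G)$ is generated by $H$ and the $I_\fp$ for the non-principal
$\fp\in\cP(S)$.
\end{df}

The set $W_\fp=\{\chi\in H^\perp\mid R_\chi\not\subseteq\fp\}$ is a monoid, since
$\fp$ is prime. As $\sigma-1$ acts on $R_\chi$ by the scalar $\chi(\sigma)-1$, we
have
\begin{equation}\label{W}
I_\fp=W_\fp^\perp,\qquad I_\fp^\perp=W_\fp-W_\fp .
\end{equation}

\begin{lem}\label{inertia}
Let $\fP\in\cP(R)$ and $0\ne f\in R_\chi$. Then $\chi\in I_\fP^\perp$ if and only
if $e_\fP$ divides $v_\fP(f)$. The group $\fR$ is finite.
\end{lem}

\begin{proof}
If $\chi\in I_\fP^\perp$, then by \eqref{W} there are $a\in R_\alpha\setminus\fP$
and $b\in R_\beta\setminus\fP$ with $\chi=\alpha-\beta$. Since $fb/a\in\cQ(A)$, the
number $v_\fP(f)=v_\fP(fb/a)$ is divisible by $e_\fP$. Conversely, if $e_\fP$
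divides $v_\fP(f)$, then $v_\fP(\phi f)=0$ for some $\phi\in\cQ(A)$. An element
$\sigma\in I_\fP$ fixes the nonzero residue of $\phi f$ at $\fP$ and also multiplies
it by $\chi(\sigma)$. So $\chi(\sigma)=1$.

It follows that $e_\fP M\subseteq I_\fP^\perp$, so $I_\fP$ is finite. For
$\fP\notin\Sigma$ we have $W_\fP=M$, so $I_\fP$ is trivial. Hence the abelian group
$\fR$ is finite.
\end{proof}

\begin{pr}\label{cancel}
Put $N=\widetilde\fR(X\ds H,G)$. Then:
\begin{itemize}
\item[(i)] $H\subseteq N\subseteq H\fR$.
\item[(ii)] For each $\chi\in N^\perp$ there is $\psi\in(H\fR)^\perp$ with
$R_\chi\cong R_\psi$ as $A$-modules.
\end{itemize}
\end{pr}

\begin{proof}
(i): It suffices to show that $I_\fp=HI_\fP$ for $\fP\in\cP(R)$ and
$\fp=\fP\cap S$. We have $W_\fp=W_\fP\cap H^\perp$. Let $h=|H|$. If
$\alpha,\beta\in W_\fP$ and $\alpha-\beta\in H^\perp$, then
\[
\alpha-\beta=\bigl(\alpha+(h-1)\beta\bigr)-h\beta\in W_\fp-W_\fp .
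\]
So \eqref{W} gives $I_\fp^\perp=I_\fP^\perp\cap H^\perp$, as required.

(ii): We use induction on the least degree occurring in $R_\chi$. Suppose first
that $R_\chi$ lies in no principal $\fp\in\cP(S)$. Then $\chi$ is trivial on
$I_\fp$ for principal $\fp$ by \eqref{W}. It is trivial on $H$ and on the other
$I_\fp$ because $\chi\in N^\perp$. Hence $\chi\in(H\fR)^\perp$, and we take
$\psi=\chi$.

Otherwise $R_\chi\subseteq pS$ for a prime element $p$ of $S$. Then $p$ is a
nonconstant relative invariant, of some weight $\omega\in H^\perp$, and
$R_\chi=pR_{\chi-\omega}$. No other height one prime of $S$ contains $p$, so
$\omega\in N^\perp$ by \eqref{W}. The induction hypothesis now applies to
$\chi-\omega$.
\end{proof}

\section{Equidimensional actions of tori}

\begin{pr}\label{key}
Suppose that $(X,G)$ is equidimensional. For every $\chi\in M$ there are $n\ge1$
and a nonzero $f\in R_{n\chi}$ with $D(n\chi)=\di f$.
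\end{pr}

\begin{proof}
Give a variable $T$ the weight $-\chi$. By Hilbert's finiteness theorem,
$R[T]^G=\bigoplus_{n\ge0}R_{n\chi}T^n$ is generated over $A$ by finitely many
elements $f_iT^{n_i}$, with $f_i$ homogeneous and $n_i\ge1$. If all $f_i$ were
nilpotent modulo $\fm R$, then for large $n$ we would have
$R_{n\chi}\subseteq\fm R$, that is, $R_{n\chi}=\fm R_{n\chi}$. This is impossible
in the least degree occurring in $R_{n\chi}\ne0$. So there are $n\ge1$, a
homogeneous $f\in R_{n\chi}$, and a prime $\fN\supseteq\fm R$ with $f\notin\fN$.

Let $\fP$ be any height one prime containing $f$. By Lemmas \ref{stable} and
\ref{down}(i), $\fq=\fP\cap A$ has height one. Being minimal over $fR$, the prime
$\fP$ is homogeneous, so $\fq\subseteq\fm\subseteq\fN$. Lemma \ref{down}(ii) gives
$\fP'\mid\fq$ with $\fP'\subseteq\fN$. Then $f\notin\fP'$, so $c_\fq(f)=0$. Thus
$\fP$ has the same coefficient in $D(n\chi)$ as in $\di f$. By Lemma \ref{D}(i), no
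other primes occur in $D(n\chi)$.
\end{proof}

\begin{cor}\label{free}
Suppose that $(X,G)$ is equidimensional. Then $\UrCl(R,G)$ is finite, and
$R_{t\chi}\cong A$ for every $\chi\in\fR^\perp$.
\end{cor}

\begin{proof}
Condition (b) of Definition \ref{dfD} is vacuous by Lemma \ref{down}(i), so
$\Lambda=\fR^\perp$ by Lemma \ref{inertia}. Let $\chi\in\Lambda$, and take $n$ and
$f$ from Proposition \ref{key}. Lemma \ref{D}(ii) gives $nD(\chi)=\di f$. Hence
$\UrCl(R,G)$ is a torsion group, and it is finite by Lemma \ref{D}(iii).

The effective divisor $tD(\chi)=D(t\chi)$ is therefore $\di g$ for some $g\in R$,
and $g^n\in K^*f^t$. So $g$ is a relative invariant, and its weight is $t\chi$
because $M$ is torsion-free. By Lemma \ref{D}(i), $g$ divides every element of
$R_{t\chi}$. Thus $R_{t\chi}=Ag$.
\end{proof}

\begin{df}\label{dfObs}
Suppose that $t$ is finite. Write $\fR=F\times F'$, where $|F|$ divides a power of
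$t$ and $|F'|$ is prime to $t$. Put $H=F^{1/t}$. The \emph{obstruction subgroup} is
\[
\Obs(X,G)=\widetilde\fR(X\ds H,G).
\]
\end{df}

\begin{rem}
This agrees with \cite[Definition 5.4]{N}. There one writes $t=t_1t_2$, where $t_1$
is prime to $\rho$ and every prime factor of $t_2$ divides $\rho$, and one uses
$\{1\}^{1/t_1}\cdot F^{1/t_2}$ in place of $H$. The two factors lie in $F^{1/t}$,
and by \eqref{root} their orders are coprime with product $t^r|F|$. So they
generate $F^{1/t}$.
\end{rem}

The next two examples concern the size of the obstruction subgroup. They are not
used in the proof of Theorem \ref{main}.

\begin{exam}\label{ex1}
Fix $e\ge1$, and let $G=K^*$ act on the variables $a,y,b$ with weights $e,0,-1$.
Put
\[
R=K[a^2,ay,y^2,b],\qquad x=ab^e,\qquad\text{so that}\quad A=K[x^2,xy,y^2].
\]
Then $X$ is the product of a quadric cone and a line. It is normal and conical, and
$\Cl(X)\cong\mathbb Z/2$ (cf.\ \cite[II.6.5.2, II.6.6]{Har}). In particular $t$
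divides $2$. The map $(x,y):\mathbb A^3\to\mathbb A^2$ has one-dimensional fibers,
and those with $x\ne0$ are closed orbits. Dividing source and target by the sign
changes of $(a,y)$ and of $(x,y)$ gives $X\to X\ds G$. So the faithful action
$(X,G)$ is stable and equidimensional.

For a weight $n\ge0$ put $i=\lceil n/e\rceil$. Listing monomials gives
\[
R_n=\begin{cases}
a^ib^{ei-n}A & (i\text{ even}),\\
a^ib^{ei-n}(Ax+Ay) & (i\text{ odd}).
\end{cases}
\]
The second module has rank one and needs two generators at $\fm$, so it is not
projective. Suppose that $2e\nmid m$. Then $\delta=\gcd(m,2e)$ satisfies
$1\le\delta\le e$, and some positive multiple $n$ of $m$ is congruent to $\delta$
modulo $2e$. For this $n$ the integer $i$ is odd, so $R^{\mu_m}$ has the
non-projective direct summand $R_n$. Therefore
\[
(X\ds\mu_m,G)\text{ is cofree only if } 2e\mid m .
\]
For $e=3$, no subgroup of order dividing a power of $t$ has a cofree quotient. This
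disproves the order clause of \cite[Theorem 1.2]{N}.

Other coverings do not help. Let $A\subseteq C\subseteq R$, with $C$ a normal
$G$-stable subalgebra over which $R$ is finite. Each relative invariant lies in
$\cQ(A)b^k$ for some $k$, so $\cQ(C)=\cQ(A)(b^m)$ for some $m\ge1$. Hence
$C=R\cap\cQ(C)=R^{\mu_m}$. Thus the second question of \cite[Problem 1.1]{N} has a
negative answer. Since $X$ does not depend on $e$, no invariant of the variety $X$
bounds the degree of the covering.

Finally, by \eqref{W} the only nontrivial inertia group is $I_{bR}=\mu_e$, so
$\rho=e$. Theorem \ref{main} then forces $t=2$ and $\Obs(X,G)=\mu_{2e}$. The bound
$t^r\rho$ is attained, and no smaller subgroup has a cofree quotient.
\end{exam}

\begin{exam}\label{ex2}
A cofree action can have a nontrivial obstruction subgroup, contrary to the
``only if'' part of \cite[Corollary 1.3]{N}. Let $R=K[a,b,z,w]/(zw-ab^2)$, where
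$a,b,z,w$ have degrees $2,1,2,2$ and $K^*$-weights $2,-1,0,0$. This hypersurface is
singular only along a line, so it is normal. The orbits with $ab\ne0$ are closed.
The ring $R=K[a,b]\otimes_{K[ab^2]}K[z,w]$ is free over $A=K[z,w]$. The prime
$(b,z)\in\cP(R)$ has inertia group $\mu_2$. It is not principal, since $b$ and $z$
are independent in the cotangent space at the vertex. So either $H\ne\{1\}$, or
$H=\{1\}$ and $\Obs(X,G)\supseteq\mu_2$. In both cases $\Obs(X,G)\ne\{1\}$.
\end{exam}

\begin{proof}[Proof of Theorem \ref{main}]
(i) $\Rightarrow$ (ii): By Corollary \ref{free}, $t$ is finite. In the notation of
Definition \ref{dfObs}, the group $H\fR=H\times F'$ lies in $\fR^{1/t}$ and has
order $t^r\rho$. So \eqref{root} gives
\[
H\fR=\fR^{1/t},\qquad (H\fR)^\perp=t\,\fR^\perp .
\]
By Proposition \ref{cancel}(ii) and Corollary \ref{free}, $R_\chi\cong A$ for every
$\chi\in\Obs(X,G)^\perp$. The direct sum of these modules is $R^{\Obs(X,G)}$, which
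is therefore free. Proposition \ref{cancel}(i) gives
$H\subseteq\Obs(X,G)\subseteq H\fR$, so the order of $\Obs(X,G)$ is a multiple of
$t^r$ and divides $t^r\rho$.

(ii) $\Rightarrow$ (iii): The group $\Obs(X,G)\subseteq H\fR$ is finite.

(iii) $\Rightarrow$ (i): The morphism $X\ds N\to X\ds G$ is flat, so its fibers
have dimension $d=\dim X-\dim X\ds G$ (cf.\ \cite[III.9.6]{Har}). Since
$X\to X\ds N$ is finite, the fibers of $X\to X\ds G$ have dimension at most $d$.
Each of their components has dimension at least $d$, as for any dominant morphism
of varieties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first assertion follows from the bound $t^r\rho$. If $X$ is factorial, then
$t=1$, $H=\{1\}$, and all height one primes are principal. So $\Obs(X,G)$ is
trivial.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Har} R.~Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Math.\ 52,
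Springer, 1977.

\bibitem{Liu} Z.~Liu, Local structure of finite morphisms from smooth varieties,
arXiv:2612.27890.

\bibitem{Mat} H.~Matsumura, \emph{Commutative Ring Theory}, Cambridge University
Press, 1986.

\bibitem{N95} H.~Nakajima, Equidimensional actions of algebraic tori,
\emph{Ann.\ Inst.\ Fourier} 45 (1995), 681--705.

\bibitem{N01} H.~Nakajima, Reduced ramification indices of quotient morphisms under
torus actions, \emph{J.~Algebra} 242 (2001), 536--549.

\bibitem{N05} H.~Nakajima, Divisorial free modules of relative invariants on Krull
domains, \emph{J.~Algebra} 292 (2005), 540--565.

\bibitem{N} H.~Nakajima, Reduced class groups grafting relative invariants,
\emph{Adv.\ Math.} 227 (2011), 920--944; arXiv:1707.05476.

\bibitem{Ncut} H.~Nakajima, Calculation of invariant rings and their divisor class
groups by cutting semi-invariants, \emph{RIMS K\^oky\^uroku} 2096.

\bibitem{St} R.~P.~Stanley, Relative invariants of finite groups generated by
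pseudoreflections, \emph{J.~Algebra} 49 (1977), 134--148.

\bibitem{W} D.~L.~Wehlau, A proof of the Popov conjecture for tori,
\emph{Proc.\ Amer.\ Math.\ Soc.} 114 (1992), 839--845.

\end{thebibliography}

\end{document}
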